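\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\paradot}[1]{\par\medskip\noindent{\bfseries\boldmath #1.}}
\newcommand{\step}[1]{\par\smallskip\noindent{\itshape #1.}}
\newcommand{\qed}{\hspace*{\fill}$\Box$\par}
\newcommand{\Km}{K\!m}
\newcommand{\KM}{K\!M}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Build}{\mathrm{Build}}
\newcommand{\Layer}{\mathrm{Layer}}

\begin{document}

\title{\bf\sc Prediction by Shortest Programs\\ on Arbitrary Universal Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Universal one-part MDL predicts with $m=2^{-\Km}$, where $\Km$ is the
monotone Kolmogorov complexity. We prove three results that hold for
every universal monotone Turing machine. First, for every
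non-degenerate loss there is a computable environment in which $m$ is
not self-optimizing, with probability arbitrarily close to one and
however ties are broken. This confirms a conjecture of Hutter. Second,
on computable sequences of complexity $k$, the total weight that $m$
gives to wrong symbols is $O(k^2(\log\log k)^2)$ but not
$O(k^2\log\log k)$. At the price of one bit, any machine can be
modified so that the constant in the upper bound is $50$. Third, $\Km$
exceeds the a priori complexity $\KM$ by more than $\log\KM$ infinitely
often, which matches the classical upper bound to leading order.
\end{abstract}

\begin{quote}\small
{\bf Keywords:} sequence prediction; monotone complexity; Solomonoff's
prior; minimum description length; convergence; self-optimization.
\end{quote}

\section{Introduction}\label{secIntro}

Occam's razor, taken literally, keeps only the shortest explanation of
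the data. If explanations are programs for a universal monotone Turing
machine $U$, then the length of the shortest program whose output
begins with $x$ is the monotone complexity $\Km(x)$. The natural rating
of a next symbol $a$ is then $m(xa)/m(x)$, where $m=2^{-\Km}$. This is
the universal one-part form of the Minimum Description Length (MDL)
principle. Solomonoff's prior $M=2^{-\KM}$ adds up all programs
instead. It learns every computable environment, whichever $U$ is used
\cite{Sol78}.

Hutter \cite{Hut06} examined what remains of this when the sum is
replaced by its largest term. His main theorem covers eight properties,
numbered $(o)$--$(vii)$, and leaves a gap in three of them. For
proximity $(o)$, the difference $\Km-\KM$ is unbounded and at most
logarithmic, but its true size is left open. For convergence $(vi)$ on
a computable sequence of complexity $k$, the total weight given to
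wrong symbols is $O(k^3)$, with a constant that can be huge. Hutter
asked whether a linear bound holds, and whether some machine makes the
constant small. For self-optimization $(vii)$, he proved failure for
special losses or specially built machines, and conjectured failure for
all non-degenerate losses and all machines.

\paradot{Aim and conclusion}
Our aim is to close these three gaps with statements that hold for
every $U$. The conjecture on self-optimization is true. Under the error
loss, the MDL predictor can even be made to bet infinitely often
against a symbol whose true probability is close to one. The weight on
wrong symbols grows essentially quadratically, so no linear bound
holds, but a small constant is achievable. The worst-case gap
$\Km-\KM$ is $(1+o(1))\log\KM$. The conclusion is that a good choice of
machine can repair the constants of one-part MDL, but not its failure
under noise.

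\paradot{Contents}
{\em Section~\ref{secSetup}} fixes the machine model and the
performance measures. {\em Section~\ref{secKnown}} recalls earlier
results. {\em Section~\ref{secTools}} provides three lemmas on building
machines. {\em Section~\ref{secMain}} states and proves the new results
on proximity, convergence and self-optimization.
{\em Section~\ref{secOpen}} lists what remains open.

\section{Notation and Setup}\label{secSetup}

\paradot{Strings and programs}
The alphabet $\X$ is finite and contains $0$ and $1$. We write $|x|$
for the length of $x$, $\epsilon$ for the empty string, $x_{<t}$ for
$x_1\ldots x_{t-1}$, and $x\preceq y$ if $x$ is a prefix of $y$. Two
strings are {\em comparable} if one is a prefix of the other. An
{\em antichain}, or prefix-free set, consists of pairwise incomparable
strings. Logarithms are binary, and $J_u:=[2^u,2^{u+1})$.

Programs are binary strings. The {\em weight} of a program $p$ is
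$2^{-|p|}$, and the weight of a set of programs is the sum of their
weights. A prefix-free set has weight at most $1$ (Kraft's inequality).
Conversely, lengths $n_1,n_2,\ldots$ that are requested one at a time
can be granted effectively by pairwise incomparable extensions of a
given $p$, as long as $\sum_i2^{-n_i}\le2^{-|p|}$ (the Kraft--Chaitin
lemma, see \cite{SUV17}).

\paradot{Monotone machines}
As in \cite{Hut06}, a monotone machine $T$ is a Turing machine with a
one-way binary input tape and a one-way output tape over $\X$. Let
$T(p)$ be everything it writes before reading a bit beyond $p$, and let
$T^n(p)$ be the part written in the first $n$ steps. We write $T(p)=x*$
if $x\preceq T(p)$. Three properties are immediate.
\begin{itemize}
\item[(M1)] The relation $T(p)=x*$ is enumerable.
\item[(M2)] If $p\preceq q$, then $T(p)\preceq T(q)$. Hence programs
for incomparable strings are incomparable.
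\item[(M3)] If $p\preceq q$, $T(p)=x*$ and $T^n(q)=x*$, then
$T^n(p)=x*$.
\end{itemize}
A machine $U$ is {\em universal} if for every $T$ there is a word
$\sigma$ with $U(\sigma p)=T(p)$ for all $p$. Unless another machine is
named, a {\em program for $x$} is a $q$ with $U(q)=x*$.

Levin's definition \cite{Lev73}, used in \cite{Gac83,Day11}, admits
every map with (M1) and (M2). We need (M3) only for
Theorem~\ref{thConv}$\neg(3)$. All our other results hold under both
definitions.

\paradot{Complexities}
$\Km(x)$ is the length of a shortest program for $x$, and
$m(x):=2^{-\Km(x)}$. If $\Km(x)\le n$, then by (M2) there is a program
for $x$ of length exactly $n$. $M(x)$ is the probability that the
output of $U$ on fair coin flips begins with $x$, and $\KM:=-\log M$.
An infinite sequence $\omega$ is computable if and only if
$\Km(\omega):=\sup_t\Km(\omega_{<t})$ is finite.

\paradot{Convergence and self-optimization}
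Put $m(a|x):=m(xa)/m(x)$. The {\em off-sequence error} of a finite or
infinite sequence $x$ is
\[
  S(x):=\sum_t\sum_{a\ne x_t}m(a|x_{<t}).
\]
A loss assigns a number $\ell_{ay}\in[0,1]$ to each symbol $a\in\X$ and
action $y\in\Y$. We assume that the set of loss vectors
$(\ell_{ay})_{a\in\X}$ is compact, as it is for finite $\Y$. The loss
is {\em degenerate} if a single action minimizes $\ell_{ay}$ for all
$a$ at once. The {\em error loss} has $\Y=\X$ and charges $1$ for
$y\ne a$ and $0$ otherwise.

The predictor $\Lambda_\rho$ chooses an action $y$ that minimizes
$\sum_a\rho(a|x_{<t})\ell_{ay}$. In an environment $\mu$, that is, a
probability measure on $\X^\infty$, its expected loss at time $t$ is
$l_t^{\Lambda_\rho}:=\sum_a\mu(a|x_{<t})\ell_{ay}$. It is
{\em self-optimizing} in $\mu$ if
$l_t^{\Lambda_\rho}-l_t^{\Lambda_\mu}\to0$ with $\mu$-probability one.
For the error loss, $\Lambda_m$ is the MDL rule that minimizes
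$\Km(x_{<t}y)$.

\section{Known Properties of $m=2^{-\Km}$}\label{secKnown}

We quote the relevant parts of \cite[Thm.6]{Hut06} for comparison. Our
proofs do not depend on them.

\begin{theorem}[Known properties of $m$]\label{thKnown}\hfill
\begin{itemize}
\item[$(o)$] $\KM(x)\le\Km(x)\le\KM(x)+2\log\Km(x)+O(1)$
\textup{\cite{ZL70}}, and $\Km-\KM$ is unbounded \textup{\cite{Gac83}}.
\item[$(vi)$] $S(\omega)=O(\Km(\omega)^3)$ for computable $\omega$. For
every $k$ there are $U$ and $\omega$ with $\Km(\omega)=k$ and
$S(\omega)\ge2^k-2$.
\item[$(vii)$] For every $U$ there are a loss and an environment in
which $\Lambda_m$ is not self-optimizing. For every non-degenerate loss
there are a machine $U$ and a computable environment in which
$\Lambda_m$ is not self-optimizing.
\end{itemize}
\end{theorem}

\paradot{Further work}
Hutter \cite[Sec.8]{Hut06} remarks without proof that $k^3$ in $(vi)$
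can be lowered to $k^2\log k$. The strongest lower bound in $(o)$ known
to us is due to Day \cite{Day11}: the gap is of order at least
$\log\log|x|$ for infinitely many binary $x$. In terms of complexity,
this guarantees a gap of order $\log\log\KM(x)$. Two-part MDL, which
selects a measure rather than a program, does converge in computable
environments \cite{PH05,Mil24,LMTY26}. Those results do not apply to
$m$.

\section{Building Monotone Machines}\label{secTools}

Our lower bounds use the method of G\'acs \cite{Gac83}: an algorithm
watches $U$, gives weight to strings, and waits for $U$ to supply short
programs for them. See \cite{MMSV10,SUV17} for the method in the
language of games, and \cite{BK26} for a recent application to
prediction with $M$. The first two lemmas are standard.

\begin{lemma}[Issuing programs]\label{lemIssue}
Let an algorithm with input $s$ issue pairs $(p,y)$ of a program and a
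string. Suppose that whenever $(p,y)$ is issued before $(p',y')$ and
$p,p'$ are comparable, we have $p\preceq p'$ and $y\preceq y'$. Then
from $s$ one can compute a monotone machine $T_s$ with $T_s(p)=y*$ for
all issued pairs. Moreover, there are words $\sigma_s$ of length
$c_s=O(\log s)$ with $U(\sigma_sp)=y*$ for all issued pairs.
\end{lemma}

\paradot{Proof}
Having read $v$, the machine replays the algorithm. It extends its
output to $y$ whenever a pair $(v,y)$ appears, and it reads another bit
as soon as a program properly extending $v$ appears. For the last
claim, let $U$ simulate the machine that reads a self-delimiting code
of $s$ and then acts as $T_s$.\qed

\begin{lemma}[Tracking branches]\label{lemTrack}
Let $Z$ be an enumerable set of strings whose antichains have at most
$N$ members. One can effectively maintain at most $N$ strings, called
labels, which change only by extension, such that every member of $Z$
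is eventually a prefix of a label.
\end{lemma}

\paradot{Proof}
When $z$ is enumerated, do nothing if it is a prefix of a label.
Otherwise extend to $z$ a label that is a prefix of $z$, or create the
new label $z$ if there is none. The labels always form an antichain in
$Z$.\qed

\medskip
The next lemma is the key to the results on $(o)$ and $(vii)$. It lets
us decide whether a string lies above a node {\em after} seeing which
programs $U$ has used for it.

\begin{lemma}[Bisection]\label{lemBisect}
Let $r$ be a string, $a\ne b$ symbols, $B$ and $\lambda$ numbers, and
$P_0$ a finite set of programs for strings incomparable with $r$.
Suppose that a subroutine, called on a string $y$, returns a finite set
of programs for $y$, each of length at least $\lambda$. There is an
algorithm that calls the subroutine on $B$ distinct {\em teeth}
$ra^hb$, accepts or rejects each tooth, and ends with a {\em hub}
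$x=ra^{h^*}$. With $P$ the union of the returned sets, the following
hold.
\begin{itemize}
\item[$a)$] Accepted teeth extend $xa$. Rejected teeth are incomparable
with $x$.
\item[$b)$] The number of rejected teeth is at most the number of
$\lambda$-bit words that are a prefix of a member of $P$ but of no
member of $P_0$.
\item[$c)$] Every $\lambda$-bit program for $xa$ is incomparable with
all members of $P_0\cup P$.
\end{itemize}
\end{lemma}

\paradot{Proof}
Keep an interval of integers, initially $\{0,\ldots,2^{B+1}-2\}$. Call
the subroutine on $ra^hb$, where $h$ is the middle element. Reject this
tooth if some returned program begins with a $\lambda$-bit word that is
not a prefix of any member of $P_0$ or of any program returned at an
earlier tooth. Otherwise accept it. After a rejection keep the elements
larger than $h$, and after an acceptance keep those smaller than $h$.
After $B$ calls a single element $h^*$ is left. Rejected teeth have
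$h<h^*$ and accepted teeth have $h>h^*$, which gives $(a)$. The
rejection rule gives $(b)$.

Let $q$ be a $\lambda$-bit program for $xa$. By $(a)$ and (M2), it is
incomparable with the members of $P_0$ and with all programs returned
at rejected teeth. If $q$ were comparable with a member of $P$, it
would be a prefix of it. The first tooth that returned an extension of
$q$ would then have been rejected, a contradiction.\qed

\paradot{Scales}
Two of the constructions share the following parameters. Fix $s\ge12$.
For $u\ge s$ and an integer $j\in J_u$ put
\[
  j^+:=j+3u,\qquad g_u:=2^{s+u+\lceil\log\log u\rceil},\qquad
  \hat\jmath:=j+\log g_u .
\]
Both $j^+$ and $\hat\jmath$ are strictly increasing in $j$. Since
$\sum_u1/(u\log u)$ diverges, we have
\begin{equation}\label{eqScales}
  \hat\jmath\le j^+-2 \qquad\mbox{and}\qquad
  \sum_{u\ge s}\frac{2^u}{u\,g_u}=\infty .
\end{equation}

\section{Properties of $m$ for Every Universal Machine}\label{secMain}

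We begin with a qualitative summary. The quantitative statements follow
in Theorems~\ref{thProx}--\ref{thSelf}, each with remarks and proof.

\begin{corollary}[Properties of $m$]\label{corMain}
For every universal monotone machine:
\begin{itemize}
\item[$(o)$] $\limsup\,(\Km(x)-\KM(x))/\log\KM(x)=1$ as
$\KM(x)\to\infty$.
\item[$(vi)$] $\limsup\,\log S(\omega)/\log\Km(\omega)=2$ over
computable $\omega$, as $\Km(\omega)\to\infty$.
\item[$(vii)$] $\Lambda_m$ is self-optimizing in all computable
environments if and only if the loss is degenerate.
\end{itemize}
\end{corollary}

\paradot{Some proof ideas}
Each lower bound asks $U$ for short programs in such a way that the
answers are pairwise incomparable. We reuse our own weight on many
levels, while $U$ needs new weight on each level. By Kraft's
inequality, some request is never answered. For $(o)$ one unanswered
request suffices. For $(vi)$ we arrange many of them along one path.
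For $(vii)$ we keep building while we wait, and the unending part of
the construction becomes the environment.

\subsection{Proximity of $m=2^{-\Km}$}

\begin{theorem}[Proximity]\label{thProx}
For every universal $U$:
\begin{itemize}
\item[$(1)$] $\Km(x)\le j+\log j+2\log\log j+O(1)$, where
$j=\lfloor\KM(x)\rfloor+2$.
\item[$\neg(2)$] For every $c$ there are infinitely many $x$ with
$\Km(x)\ge\KM(x)+\log\KM(x)+c$.
\end{itemize}
\end{theorem}

\paradot{Remarks}
Line 1 is the well-known sharper form of the upper bound in
Theorem~\ref{thKnown}$(o)$. Line 2 is new, and shows that the
coefficient $2$ there can be replaced by any number above $1$, but not
by $1$. As a function of complexity, the gap is exponentially larger
than the one guaranteed by \cite{Day11}. The argument is also a short
proof of G\'acs' theorem. Its strings are very long, so it does not
improve Day's bound as a function of $|x|$.

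\paradot{Proof of $(1)$}
The set $\{x:M(x)>2^{-j}\}$ is enumerable and has no antichain of size
$2^j$. Apply Lemma~\ref{lemTrack}. Give each label a program made of a
self-delimiting code of $j$ and a $j$-bit serial number, and apply
Lemma~\ref{lemIssue}.

\paradot{Proof of $\neg(2)$}
Let $j_0=2^s$ and $j_{i+1}=j_i^+$, and write $u_i=\lfloor\log
j_i\rfloor$. Each $J_u$ with $u\ge s$ contains at least $2^u/(4u)$ of
the $j_i$. By (\ref{eqScales}) we can compute a $d$ with
$\sum_{i<d}1/g_{u_i}>2$.

\step{Construction}
The procedure $\Build_i(p,r)$, where $|p|=j_i$, issues $(p,r)$ and may
{\em mark} programs of $U$. If $i=d$, it does nothing more. Otherwise
it runs Lemma~\ref{lemBisect} at $r$ with $a=0$, $b=1$,
$B=2^{j_{i+1}-j_i}$ and $\lambda=\hat\jmath_i$, and with $P_0$ the set
of all programs marked so far. At each tooth $y$ it takes the next
extension $p'$ of $p$ of length $j_{i+1}$ and calls
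$\Build_{i+1}(p',y)$. The programs marked during this call are the
returned set. Let $x$ be the hub. If at least half of the teeth were
accepted, the procedure waits for a $\hat\jmath_i$-bit program for $x0$
and marks it.

We run $\Build_0(p,p)$ for all $p\in\{0,1\}^{j_0}$ in turn. The
hypotheses of Lemma~\ref{lemBisect} hold. Indeed, marks made before a
call belong to finished calls at incomparable strings, and marks made
inside a tooth are programs for that tooth of length greater than
$\hat\jmath_i$. By part $(c)$, each new mark is incomparable with all
earlier ones.

\step{Some call waits forever}
Suppose not, and fix $i<d$. By part $(b)$, the calls $\Build_i$
together reject at most $2^{\hat\jmath_i}$ teeth. By (\ref{eqScales})
this is at most a quarter of their $2^{j_{i+1}}$ teeth. Hence at least
half of the $2^{j_i}$ calls mark a program. These marks have weight at
least $2^{j_i-1-\hat\jmath_i}=1/(2g_{u_i})$. The sum over $i<d$ exceeds
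$1$, contradicting Kraft's inequality.

\step{The string}
Let the waiting call have $j=j_i$, and let $z=x0$ be the string it
waits for. Then $\Km(z)>\hat\jmath\ge j+s+\log j-1$. The accepted teeth
extend $z$, and their issued programs have weight at least $2^{-j-1}$.
Lemma~\ref{lemIssue} gives $\KM(z)\le j+c_s+1$, which is at most $2j$
for large $s$. Therefore
\[
  \Km(z)-\KM(z)-\log\KM(z)\;\ge\;s-c_s-3\;\longrightarrow\;\infty
  \qquad(s\to\infty).
\]
Since $\Km(z)>2^s$, line 1 shows that $\KM(z)\to\infty$ as well.\qed

\subsection{Convergence of $m=2^{-\Km}$}

\begin{theorem}[Off-sequence convergence]\label{thConv}\hfill
\begin{itemize}
\item[$(1)$] For every universal $V$ there is a universal $U$ with
$U(0p)=V(p)$ such that, for all $k\ge2$ and all finite or infinite $x$
with $\Km(x)\le k$,
\[
  S(x)\le50\,k^2\lceil\log\log2k\rceil^2 .
\]
\item[$(2)$] For every universal $U$, $S(x)=O(k^2(\log\log k)^2)$
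whenever $\Km(x)\le k$.
\item[$\neg(3)$] For every universal $U$ and every $c$ there is a
computable $\omega$ with $k:=\Km(\omega)\ge c$ and
$S(\omega)\ge c\,k^2\log\log k$.
\end{itemize}
\end{theorem}

\paradot{Remarks}
Line 1 answers the question in \cite[Sec.8]{Hut06} about the size of
the constant. The exponential examples in
Theorem~\ref{thKnown}$(vi)$ can be removed by lengthening every program
by one bit. Line 2 improves both the proved bound $k^3$ and the
announced bound $k^2\log k$. Line 3 shows that it is optimal up to a
factor $\log\log k$. For $M$ the corresponding sum is at most $k\ln2$,
so using only the shortest program costs a factor of about $k$ on every
machine.

\paradot{Proof of $(1)$}
For $u\ge1$ let $G_u:=2^{u+5}\lceil\log(u+1)\rceil^2$. We say that
$z_{<t}a$ {\em branches off} $z$ at $z_{<t}$ if $t\le|z|$ and
$a\ne z_t$. Distinct strings that branch off $z$ are incomparable.

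Let $W$ be any monotone machine and let $j\in J_u$ be even. A
{\em $j$-witness} consists of a {\em path} $z\in\X^*$, finitely many
strings that branch off $z$, and one $W$-program of length at least $j$
for each of them. These programs must have total weight between
$G_u2^{-j}$ and $(G_u+1)2^{-j}$. The {\em base} of the witness is the
shortest prefix of $z$ at which one of its strings branches off. The
bases of $j$-witnesses form an enumerable set $Z_j$. Let $N_j$ be the
largest size of an antichain in $Z_j$, which is finite by Kraft's
inequality. We claim that
\begin{equation}\label{eqWit}
  \sum_{j\ \mathrm{even}}N_j2^{-j}\le\frac14 .
\end{equation}

\step{Proof of the claim}
Let $I$ consist of the even numbers among at most $u+1$ consecutive
integers of $J_u$. For each $j\in I$ choose $N_j$ $j$-witnesses with
pairwise incomparable bases. Identify a program with the set of its
infinite extensions, and a witness with the union of its programs.

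We trim each chosen $j$-witness $w$, with path $z$, as follows. For
each $i\in I\setminus\{j\}$, at most one chosen $i$-witness has a base
that is a prefix of $z$. If $i>j$, delete this entire witness from $w$.
If $i<j$, at most one of its strings is a prefix of $z$, and we delete
the program of that string from $w$. The remaining measure is at least
\[
  \Bigl(G_u-\frac{G_u+1}{3}-\frac43\,2^u\Bigr)2^{-j}
  \;\ge\;\frac{G_u}{2}\,2^{-j}.
\]

The trimmed witnesses are pairwise disjoint. For equal $j$ this follows
from (M2). Now take a $j$-witness $w$ and a $j'$-witness $w'$ with
$j<j'$. Suppose that their programs for $y$ and $y'$ intersect, so that
$y$ and $y'$ are comparable. If $y$ is a proper prefix of $y'$, then
$y$ and the base of $w$ are prefixes of the path of $w'$, so the
program for $y$ was deleted from $w'$. Otherwise $y'\preceq y$. Then
the base of $w'$ is a proper prefix of $y$, hence a prefix of the path
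of $w$, so all of $w'$ was deleted from $w$.

It follows that $\sum_{j\in I}N_j2^{-j}\le2/G_u$. At most
$2^{u+1}/(u+1)$ such sets $I$ cover the even numbers of $J_u$. So the
sum in (\ref{eqWit}) is at most
\[
  \frac18\sum_{u\ge1}\frac1{(u+1)\lceil\log(u+1)\rceil^2}
  \;\le\;\frac18\sum_{i\ge1}\frac1{i^2}\;<\;\frac14 .
\]

\step{The machine}
Track all the sets $Z_j$ by Lemma~\ref{lemTrack}, and give each label
for $Z_j$ a program of length $j-2$. By (\ref{eqWit}) and the
Kraft--Chaitin lemma, all these programs can be chosen pairwise
incomparable. Lemma~\ref{lemIssue} yields a machine $T_W$, computable
from $W$, on which every member of $Z_j$ has a program of length $j-2$.
By the recursion theorem there is a machine $U$ with $U(0p)=V(p)$ and
$U(1p)=T_U(p)$. It is universal, and every base of a $j$-witness for
$U$ has $\Km\le j-1$.

\step{The bound}
It suffices to treat finite $x$. For $i\le k$, consider the strings
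that branch off $x$ at a prefix of complexity exactly $i$. Their
shortest programs have length at least $i$ and some total weight
$w_i\le1$. Their contribution to $S(x)$ is $2^iw_i$.

Let $i\ge2$, and let $j\in J_u$ be the even one of $i-1$ and $i$. If
$w_i\ge G_u2^{-j}$, then some of these programs form a $j$-witness. Its
base would have complexity both equal to $i$ and at most $j-1$, which
is impossible. Hence $2^iw_i<2G_u\le64\,iL^2$, where
$L:=\lceil\log\log2k\rceil$. Summing over $i$ gives
\[
  S(x)\;\le\;3+64L^2\sum_{i=2}^ki\;\le\;48\,k^2L^2 .
\]

\paradot{Proof of $(2)$}
The functions $m$ of two universal machines agree within a constant
factor, and hence so do their sums $S$. Now use line 1.

\paradot{Proof of $\neg(3)$}
Fix $s$, and put $0^+:=2^s$. By (\ref{eqScales}) we can compute a power
of two $N$ with
\begin{equation}\label{eqN}
  \sum_{u=s}^{\log N-2}\frac{2^u}{u\,g_u}>90 .
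\end{equation}

\step{Construction}
A {\em comb} of scale $j$ with base $x$ has the teeth $x0^h1$ for
$0\le h<2^{j^+-j}$, and the {\em tip} $x0^h$ for $h=2^{j^+-j}$. Its
teeth are issued one by one with programs of length $j^+$, and we call
the issued pair a tooth as well. A tooth is {\em open} from its issue
until it is closed. A comb is {\em complete} once all its teeth have
been issued and closed. Every comb is {\em owned} by a tooth.

The algorithm keeps a stack of combs. The stack is {\em crowded} if,
for some $u$, it contains $2^{u-1}$ complete combs with scales in
$J_u$. Initially it is empty, and only the {\em root tooth}
$(\epsilon,\epsilon)$ is open. In step $n$, apply the first rule that
fits.
\begin{enumerate}
\item Suppose that some comb on the stack, of scale $j$ and base $x$,
has a $\hat\jmath$-bit word $q$ with $U^n(q)=x*$. Take the lowest such
comb and mark one such $q$. Remove this comb and all combs above it,
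and close their open teeth.
\item If the stack is crowded, wait.
\item Let $(p,y)$ be the most recently issued open tooth.
\begin{enumerate}
\item If $|p|\ge N$, close it.
\item If it owns no comb on the stack, push one of scale $|p|^+$ with
base $y1^n0$. If its top comb is complete, with scale $j$ and tip $z$,
push one of scale $j+1$ with base $z1^n0$. In both cases $(p,y)$ owns
the new comb.
\item Otherwise its top comb is incomplete, of some scale $j$. Request
an extension of $p$ of length $j^+$ by the Kraft--Chaitin lemma, and
use it to issue the next tooth of this comb. If the unused weight of
$p$ is too small, close $(p,y)$ instead and remove the combs it owns.
\end{enumerate}
\end{enumerate}
The algorithm stops when the root tooth is closed.
Lemma~\ref{lemIssue} applies to the issued pairs.

Going up the stack, each base extends the previous one. The scale
starts at $2^s$. It changes from $j$ to $j+1$ after a complete comb,
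and from $j$ to $j^{++}$ after an incomplete one. Two combs that are
never on the stack together have incomparable bases. This is because
the teeth and the tip of a comb form an antichain, as do the words
$1^n0$.

\step{The marks are pairwise incomparable}
Let $q'$ be marked for a comb $C'$ in step $n$, and let $q$ be marked
later for a comb $C$. If $C$ was not on the stack in step $n$, the two
bases are incomparable and (M2) applies. Otherwise $C$ was below $C'$.
Then $|q|<|q'|$, and the base $x$ of $C$ satisfies $U^n(q')=x*$ and
$U(q)=x*$. If $q\preceq q'$, then (M3) gives $U^n(q)=x*$. This
contradicts the choice of $C'$ as the lowest comb in rule 1.

\step{The algorithm stops or waits forever}
The first comb of an owner has scale at most $N^+$. Its further combs
are pushed onto complete combs of consecutive scales, and only while
the stack is not crowded. Hence all scales are below $4N^+$, and there
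are only finitely many teeth and marks. After each push, the next step
that does not wait makes a mark, issues a tooth or closes a tooth. So
only finitely many steps do not wait.

\step{It does not stop}
Suppose it does. Give each tooth of a comb with scale $j\in J_u$ the
{\em value} $2^{-j^+}/g_u$, so that the teeth of this comb have total
value at most $2^{-\hat\jmath}$. We bound the total value of all teeth
from both sides. There are at most $2^i$ teeth with programs of length
$i$, and
\[
  \delta:=2^{-0^+}+\sum_{i\ge2^s}2^{i-i^+}<\frac14 .
\]

Combs on the stack with a common owner have consecutive scales. When
rule 1 is applied, the removed combs that share their owner with the
marked comb therefore have value at most twice the weight of the mark.
These combs contribute at most $2$ in total. Every other comb is
removed when its owner $(p,y)$ is closed, and at that moment the
owner's combs have value at most $2\cdot2^{-|p|^+}$. So the total value
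is at most $2+2\delta<3$.

Call a tooth {\em final} if $|p|\ge N$. Consider an infinite input that
extends the program of no final tooth, and take the tooth $(p,y)$ with
the longest program that it extends. If this tooth was closed by rule
3(c), the input lies in the unused part of $p$, which has measure less
than $2^{-|p|^+}$. Such inputs have total measure at most $\delta$. If
it was closed by rule 1, the input extends the shortest program of a
tooth closed in that step. By (\ref{eqScales}), this program has at
most a quarter of the weight of the mark. Such inputs have total
measure at most $\frac14$. Hence the programs of the final teeth cover
measure at least $\frac12$.

When a final tooth is issued, the stack is not crowded, and its scales
pass through every $J_u$ with $s\le u\le\log N-2$. Below $2^{u+1}$, an
incomplete comb raises the scale by at most $7u$. So the number of
incomplete combs with scales in $J_u$ is at least
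\[
  \frac{2^u-7u-2^{u-1}}{7u}\;\ge\;\frac{2^u}{15u}.
\]
Each of them has an open tooth whose program is a prefix of the program
of the final tooth. Integrating over inputs and using (\ref{eqN}), the
total value is at least $\frac1{30}\sum_u2^u/(ug_u)>3$. This is a
contradiction.

\step{The sequence}
So the algorithm eventually waits forever. Its stack then contains
$2^{u-1}$ complete combs with scales in some $J_u$. Each of them, with
scale $j$ and base $x$, has $\Km(x)>\hat\jmath$, since rule 1 never
applies again. Let $\omega$ be the base of the highest of these combs,
followed by zeros. It passes through all their tips, so all their teeth
are off-sequence. For each tooth,
\[
  m(x0^h1)\ge2^{-c_s-j^+}\qquad\mbox{and}\qquad
  m(x0^h)\le m(x)<2^{-\hat\jmath}.
\]
Each comb thus adds at least $2^{-c_s}g_u$ to $S(\omega)$, and
\[
  S(\omega)\;\ge\;2^{s-c_s-1}\,4^u\log u .
\]
The sequence $\omega$ can be computed from $s$ and the program of one
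tooth of the highest comb, which has length less than $2^{u+2}$. For
large $s$ we therefore have $2^s\le2^u<k\le2^{u+4}$, where
$k=\Km(\omega)$. This gives $S(\omega)\ge2^{s-c_s-10}k^2\log\log k$.
Let $s\to\infty$.\qed

\subsection{Self-optimization of $m=2^{-\Km}$}

\begin{theorem}[Self-optimization]\label{thSelf}
Let $U$ be any universal machine and let $0<\eps<1$.
\begin{itemize}
\item[$\neg(1)$] Let $\emptyset\ne\X_0\subset\X$ and
$a\in\X\setminus\X_0$. There is a computable measure $\mu$ such that,
with $\mu$-probability at least $1-\eps$, infinitely many $t$ satisfy
$\mu(a|x_{<t})\ge1-\eps$ and
\[
  m(b'|x_{<t})\le\eps\cdot m(b|x_{<t})
  \qquad\mbox{for all $b\in\X_0$ and $b'\notin\X_0$.}
\]
\item[$\neg(2)$] For every non-degenerate loss there is a $\gamma>0$,
depending only on the loss, and a computable measure $\mu$ such that,
with $\mu$-probability at least $1-\eps$,
\[
  l_t^{\Lambda_m}-l_t^{\Lambda_\mu}\ge\gamma-\eps
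  \qquad\mbox{for infinitely many $t$,}
\]
however $\Lambda_m$ breaks ties. For the error loss, $\gamma=1$.
\end{itemize}
\end{theorem}

\paradot{Remarks}
Line 2 is the statement conjectured in \cite[Sec.8]{Hut06}. It allows
incomputable losses and incomputable tie-breaking. Since losses are at
most $1$, the ratio $l_t^{\Lambda_m}/l_t^{\Lambda_\mu}$ does not tend
to $1$ either, and $\gamma=1$ cannot be improved. Non-degeneracy is
necessary: as $m>0$, for a degenerate loss $\Lambda_m$ always picks an
action that is optimal for every symbol.

Hutter's counterexamples for arbitrary $U$ exploit that $m$ takes only
powers of two as values. Line 1 shows a failure that no rounding
explains. On a binary alphabet, $m$ rates an almost impossible symbol
far above an almost certain one.

\paradot{Proof of $\neg(1)$}
Fix $b_0\in\X_0$, a number $n$ with $|\X|2^{-n}\le\eps$, and a
parameter $s$. A {\em partition} of a pair $(p,r)$ is a finite set of
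pairs $(p',r')$, called {\em leaves}. Their programs are pairwise
incomparable extensions of $p$ of total weight $2^{-|p|}$, and their
strings are pairwise incomparable extensions of $r$. The weight of a
leaf is the weight of its program.

We define procedures $\Layer_i(p,r)$. If such a call returns, it
returns a partition of $(p,r)$ and a prefix-free set of programs for
$r$. These programs have length at least $|p|+s$ and total weight at
least $i\cdot2^{-n-s-|p|}$. The procedure $\Layer_0(p,r)$ returns
$\{(p,r)\}$ and the empty set.

\step{Expanding a leaf}
Given $\Layer_i$, a leaf $(p,r)$ is expanded as follows. Let
$\lambda=|p|+s$. Among the $2^n$ extensions of $p$ by $n$ bits, set
aside one program $p_b$ for each $b\in\X_0$. Split the others into
their extensions of length $|p|+n+\lambda$, and let $B$ be the number
of these. Run Lemma~\ref{lemBisect} at $r$ with the symbols $a,b_0$,
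the numbers $B,\lambda$, and $P_0=\emptyset$. At each tooth $y$, take
the next of the $B$ programs, say $p'$, issue $(p',y)$, and call
$\Layer_i(p',y)$. Let $x$ be the hub. Finally, for each $b\in\X_0$,
issue $(p_b,xb)$ and call $\Layer_i(p_b,xb)$.

The teeth and the strings $xb$ form an antichain. So the returned
partitions combine into a partition of $(p,r)$, and the returned
programs form a prefix-free set of weight at least
$i\cdot2^{-n-s-|p|}$. Every $\lambda$-bit program for $xa$ is
incomparable with all of them, by Lemma~\ref{lemBisect}$(c)$ and (M2).
At most $2^\lambda$ teeth are rejected, so
\begin{equation}\label{eqRej}
  \mbox{the rejected teeth carry at most $2^{-n}$ of the weight of $p$.}
\end{equation}

\step{The procedure $\Layer_{i+1}(p,r)$}
Start with the single leaf $(p,r)$. In round $v=1,2,\ldots$, expand
every current leaf and replace it by its partition. Call an expanded
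leaf $(p',r')$ with hub $x$ {\em served} once a $(|p'|+s)$-bit program
for $xa$ has been found. After round $v$, run the enumeration (M1) for
$v$ steps. Then check whether, for some $v'\le v$, the served leaves
expanded in round $v'$ have weight at least $2^{-n-|p|}$.

If so, return the current leaves. With them return the programs
collected in round $v'$, together with one program found for each
served leaf of that round. This set is prefix-free, and its weight is
at least $i\cdot2^{-n-s-|p|}+2^{-s}2^{-n-|p|}$, as required.

\step{The environment}
Run $\Layer_i(\epsilon,\epsilon)$ with $i=2^{n+s}+1$.
Lemma~\ref{lemIssue} applies to the issued pairs. Choose $s$ so large
that $2^{c_s+n-s}\le\eps$. By Kraft's inequality the call never
returns. Among all calls that never return, take one with the least
index, and let $(p_0,r_0)$ be its argument. Its index is positive and
all calls it makes return, so it completes infinitely many rounds.

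A uniformly random infinite extension of $p_0$ selects one leaf in each
round. The strings of these leaves grow strictly and converge to a
sequence $\omega$. Let $\mu$ be the law of $\omega$. It is computable,
because $\mu(z)$ is $2^{|p_0|}$ times the weight of those leaves after
round $|z|$ whose strings extend $z$.

Let $(p,r)$ be a leaf of this call, with hub $x$. Then
$\mu(r)=2^{|p_0|-|p|}$. By (\ref{eqRej}) and
Lemma~\ref{lemBisect}$(a)$,
\[
  \mu(x)\ge(1-2^{-n})\mu(r),\qquad
  \mu(xa)\ge(1-|\X|2^{-n})\mu(r)\ge(1-\eps)\mu(x).
\]
Also $m(xb)\ge2^{-c_s-n-|p|}$ for every $b\in\X_0$. Call the leaf
{\em good} if $m(xb')\le2^{-s-|p|}$ for all $b'\notin\X_0$. By the
choice of $s$, the inequalities in $\neg(1)$ hold whenever $x_{<t}$ is
the hub of a good leaf.

\step{Most leaves are good}
Consider the leaves expanded in round $v$. Those that violate the
condition for $b'=a$ are eventually served. Their total
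$\mu$-probability is less than $2^{-n}$, since otherwise the call would
return.

Those that violate it for another $b'$ have total $\mu$-probability at
most
\[
  \eta_v:=2^{|p_0|+s}\sum_x\sum_{b'\notin\X_0\cup\{a\}}m(xb'),
\]
where $x$ ranges over the hubs of round $v$. The hubs of this call are
distinct, and they contain only symbols from $\X_0\cup\{a\}$. Hence the
strings $xb'$ from all rounds together form an antichain. Kraft's
inequality gives $\sum_v\eta_v<\infty$.

So $\omega$ passes through the hub of a good leaf of round $v$ with
probability at least $1-2^{1-n}-\eta_v$. By Fatou's lemma, this happens
for infinitely many $v$ with probability at least
$1-2^{1-n}\ge1-\eps$. Hubs of round $v$ have length at least $v-1$, so
this gives infinitely many times $t$.

\paradot{Proof of $\neg(2)$}
Write $\Delta_{by}:=\ell_{by}-\min_{y'}\ell_{by'}\in[0,1]$. Following
the proof of \cite[Thm.6$\neg(vii_5)$]{Hut06}, take a minimal set of
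symbols that have no common optimal action. It has at least two
members, so we can write it as $\X_0\cup\{a\}$ with $a\notin\X_0$ and
$\X_0\ne\emptyset$. By minimality, some action $y_0$ is optimal for
every $b\in\X_0$. By compactness,
\[
  \gamma:=\min_y\max_{b\in\X_0\cup\{a\}}\Delta_{by}>0 .
\]
For the error loss this gives $\gamma=1$.

Apply $\neg(1)$ with some $\eps'<\min\{\eps/2,\gamma/|\X|\}$, and let
$t$ be one of the times it provides. Let $y$ be any action that
minimizes the $m$-expected loss. For every $b\in\X_0$,
\[
  m(b|x_{<t})\Delta_{by}
  \;\le\;\sum_{b'}m(b'|x_{<t})\Delta_{b'y}
  \;\le\;\sum_{b'}m(b'|x_{<t})\Delta_{b'y_0}
  \;\le\;|\X|\,\eps'\,m(b|x_{<t}).
\]
Thus $\Delta_{by}<\gamma$ for all $b\in\X_0$, which forces
$\Delta_{ay}\ge\gamma$. Comparing $y$ with an action that is optimal
for $a$, we obtain
\[
  l_t^{\Lambda_m}-l_t^{\Lambda_\mu}
  \;\ge\;(1-\eps')\gamma-\eps'\;\ge\;\gamma-\eps .
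\]
\qed

\section{Outlook and Open Problems}\label{secOpen}

\paradot{Probability and frequency of failure}
Theorem~\ref{thSelf} gives failure with probability at least $1-\eps$,
in an environment that depends on $\eps$ and $U$. We do not know
whether probability exactly one is attainable for every $U$. The bad
times in our construction may also be very sparse, whereas the examples
in \cite{Hut06} for special machines or losses fail at a positive
fraction of all times. It is open whether some $U$ makes the average
error loss of $\Lambda_m$ asymptotically optimal in every computable
environment.

\paradot{Off-sequence error for Levin's machines}
The lower bound in Theorem~\ref{thConv} uses that a Turing machine
cannot add to the output of $p$ after reading beyond $p$. Levin's more
general machines can. For them the upper bound still holds, but we have
not determined the true order of $S$.

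\paradot{The gap as a function of length}
Theorem~\ref{thProx} determines the leading term of the worst-case gap
$\Km-\KM$ in terms of $\KM$. It leaves the second-order term open. In
terms of $|x|$, the gap between Day's lower bound of order
$\log\log|x|$ and the upper bound of order $\log|x|$ remains, because
bisection needs strings whose length is exponential in the number of
teeth.

\begin{small}
\begin{thebibliography}{LMTY26}

\bibitem[BK26]{BK26}
B.~Bauwens and G.~Kuznetsov.
Solomonoff induction of selected bits and online classification.
arXiv:2610.18632, 2026.

\bibitem[Day11]{Day11}
A.~R. Day.
Increasing the gap between descriptional complexity and algorithmic
probability.
{\em Transactions of the AMS}, 363:5577--5604, 2011.

\bibitem[G\'ac83]{Gac83}
P.~G\'acs.
On the relation between descriptional complexity and algorithmic
probability.
{\em Theoretical Computer Science}, 22:71--93, 1983.

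\bibitem[Hut06]{Hut06}
M.~Hutter.
Sequential predictions based on algorithmic complexity.
{\em Journal of Computer and System Sciences}, 72:95--117, 2006.
arXiv:cs/0508043.

\bibitem[Lev73]{Lev73}
L.~A. Levin.
On the notion of a random sequence.
{\em Soviet Mathematics Doklady}, 14(5):1413--1416, 1973.

\bibitem[LMTY26]{LMTY26}
Q.~Li, X.~Mao, S.-H. Teng, and G.~Yang.
Prediction under imperfect compression: A theory of approximate MDL.
arXiv:2606.04834, 2026.

\bibitem[Mil24]{Mil24}
A.~Milovanov.
Prediction and MDL for infinite sequences.
{\em Theory of Computing Systems}, 68, 2024.

\bibitem[MMSV10]{MMSV10}
An.~A. Muchnik, I.~Mezhirov, A.~Shen, and N.~Vereshchagin.
Game interpretation of Kolmogorov complexity.
arXiv:1003.4712, 2010.

\bibitem[PH05]{PH05}
J.~Poland and M.~Hutter.
Asymptotics of discrete MDL for online prediction.
{\em IEEE Transactions on Information Theory}, 51(11):3780--3795, 2005.

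\bibitem[Sol78]{Sol78}
R.~J. Solomonoff.
Complexity-based induction systems: Comparisons and convergence
theorems.
{\em IEEE Transactions on Information Theory}, 24:422--432, 1978.

\bibitem[SUV17]{SUV17}
A.~Shen, V.~A. Uspensky, and N.~Vereshchagin.
{\em Kolmogorov Complexity and Algorithmic Randomness}.
American Mathematical Society, 2017.

\bibitem[ZL70]{ZL70}
A.~K. Zvonkin and L.~A. Levin.
The complexity of finite objects and the development of the concepts of
information and randomness by means of the theory of algorithms.
{\em Russian Mathematical Surveys}, 25(6):83--124, 1970.

\end{thebibliography}
\end{small}

\end{document}
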